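\documentclass{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\hS}{\widehat\Sigma}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\begin{document}
\title[Interval spectrum of separable almost Mathieu operators]{A sharp arithmetic criterion for interval spectrum of separable almost Mathieu operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the separable Schr\"odinger operator on $\Z^d$, $d\ge2$, built from almost Mathieu operators with couplings $\lambda_k$ and irrational frequencies $\alpha_k$. Its spectrum is an interval as soon as two of the couplings satisfy $|\lambda_k|\le c\inf_n\|n\alpha_k\|^{2/n}$, where $c$ is an absolute constant. This replaces the Diophantine condition in a theorem of A.~Takase by $\beta(\alpha_k)<\infty$ and makes the dependence on the frequencies explicit. For equal frequencies the condition is necessary, and the bound is optimal up to a constant factor. When $0<|\log|\lambda_k||<2\beta(\alpha)$ for all $k$, the spectrum is a Cantorval, which answers a question of Takase.
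\end{abstract}
\maketitle

\section{Introduction}
\noindent
Given a coupling $\lambda\in\R$, a frequency $\alpha$, and a phase $\theta\in\T=\R/\Z$, the \emph{almost Mathieu operator} acts on $\ell^2(\Z)$ by
\[
[H_{\lambda,\alpha,\theta}v]_n=v_{n+1}+v_{n-1}+2\lambda\cos(2\pi(\theta+n\alpha))v_n .
\]
For irrational $\alpha$ its spectrum $\Sigma_{\lambda,\alpha}$ does not depend on $\theta$, and A.~Avila and S.~Jitomirskaya in 2009 \cite{AJ} completed the proof that it is a Cantor set whenever $\lambda\ne0$. Its finer structure depends on how well $\alpha$ is approximated by rationals. With $\|x\|=\dist(x,\Z)$, put
\[
\beta(\alpha)=\limsup_{n\to\infty}\frac1n\log\frac1{\|n\alpha\|},\qquad
\kappa(\alpha)=\inf_{n\ge1}\|n\alpha\|^{2/n}.
\]
Then $\kappa(\alpha)>0$ if and only if $\beta(\alpha)<\infty$. Diophantine frequencies have $\beta=0$, while $\beta=\infty$ on a dense $G_\delta$ set.

Let $d\ge2$ and let $\alpha_1,\dots,\alpha_d$ be irrational. Our subject is the operator on $\ell^2(\Z^d)$ given by
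\[
[\widehat Hv]_n=\sum_{|m-n|=1}v_m+\sum_{k=1}^d2\lambda_k\cos(2\pi(\theta_k+n_k\alpha_k))v_n .
\]
Its spectrum is $\hS=\Sigma_1+\dots+\Sigma_d$, where $\Sigma_k=\Sigma_{\lambda_k,\alpha_k}$. J.~Bourgain in 2002 \cite{B} showed that at any fixed positive coupling $\hS$ has gaps for a positive measure set of frequencies. A.~Takase in 2020 fixed the frequencies instead.

\begin{thm}[A.~Takase \cite{T}]\label{T}
If all the $\alpha_k$ are Diophantine, then $\hS$ is an interval whenever all the $|\lambda_k|$ lie below a positive threshold depending on $\alpha_1,\dots,\alpha_d$.
\end{thm}

Takase asked whether the Diophantine condition can be removed. Our main theorem weakens it as far as possible and identifies the threshold.

\begin{thm}[Main Theorem]\label{main}
There is an absolute constant $c>0$ such that if $|\lambda_k|\le c\,\kappa(\alpha_k)$ for at least two indices $k$, then $\hS$ is an interval.
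\end{thm}

The other $d-2$ couplings and irrational frequencies are unrestricted. The next theorem shows that $\kappa$ is the correct quantity.

\begin{thm}\label{converse}
There is an absolute constant $C$ such that if $\alpha_1=\dots=\alpha_d=\alpha$ and $Cd^2\kappa(\alpha)<|\lambda_k|\le1/C$ for every $k$, then $\hS$ is not an interval.
\end{thm}

Following \cite{T}, we call a nonempty compact subset of $\R$ a \emph{Cantorval} if its interior is dense in it and none of its components is isolated. Takase also asked whether $\hS$ can be a Cantorval.

\begin{thm}\label{transition}
Assume $\alpha_1=\dots=\alpha_d=\alpha$ and that the couplings are nonzero.
\begin{enumerate}[(i)]
\item If $0<|\log|\lambda_k||<2\beta(\alpha)$ for every $k$, then $\hS$ is a Cantorval.
\item If $\lambda_1=\dots=\lambda_d=\lambda$ and $|\log|\lambda||>2\beta(\alpha)$, then $\hS$ is an interval for all $d\ge d_0(\lambda,\alpha)$.
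\end{enumerate}
\end{thm}

Thus, for equal frequencies, \emph{the conclusion of Theorem~\ref{T} holds if and only if $\beta(\alpha)<\infty$}. If $\beta(\alpha)=\infty$, then $\hS$ is a Cantorval for all couplings other than $0,\pm1$. Part (ii) shows that $2\beta(\alpha)$ is the largest constant for which (i) holds in every dimension.

Let us describe the proofs. Theorem~\ref{T} rests on thickness, which requires control of the spectrum near every gap. We use instead the density of $\Sigma_k$ as seen from its maximum, as in Schnirelmann's argument for sumsets. This density is controlled by the ground state through an exact identity. The identity is a resolvent form of the four-traces formula of A.~Gorodetski and V.~Kleptsyn \cite{GK}, which extends a parity argument of J.~Avron, P.~van Mouche, and B.~Simon \cite{AMS}. We estimate the ground state by the Lagrange interpolation method of \cite{J,AJ}. At the top of the spectrum the relevant determinants are positive, and this leads to a short proof with sharp and uniform bounds.

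For the converse results we approximate the operator near a gap edge by a harmonic oscillator. This picture is familiar from the semiclassical analysis near rational frequencies \cite{HS,RB}. Here we need errors that are subexponential in the denominator.

We record some related results and the limits of ours.
\begin{enumerate}[(a)]
\item Theorem~\ref{T} extends to small analytic potentials \cite{T} and, by work of X.~Li \cite{Li}, to Gevrey potentials. W.~Liu and Y.~Shi \cite{LS} bounded the gaps of one-dimensional analytic operators with $\beta<\infty$. Our arguments are specific to the cosine.
\item W.~Liu proved localization at the phases $2\theta\in\alpha\Z+\Z$ for $|\lambda|>e^{2\beta}$ \cite{L1}, and absence of eigenvalues there for $1<|\lambda|<e^{2\beta}$ \cite{L2}. The existence statement in Lemma~\ref{ground} is essentially a special case of \cite{L1}. The Main Theorem needs the uniform bound in that lemma.
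\item A.~Avila, Y.~Last, M.~Shamis, and Q.~Zhou \cite{ALSZ} proved that $\Sigma_{\lambda,\alpha}$ is not homogeneous when $|\log|\lambda||<\frac23\beta$. Lemma~\ref{gap} extends this to $|\log|\lambda||<2\beta$.
\item B.~Helffer, Q.~Liu, Y.~Qu, and Q.~Zhou \cite{HLQZ} found frequencies for which $\hS$ is a Cantor set at coupling $1$. They asked whether $\hS$ passes from an interval to a Cantorval as the coupling grows. We do not determine the structure of $\hS$ for $d=2$ and $c\kappa(\alpha)<|\lambda|\le e^{-2\beta(\alpha)}$ beyond Theorem~\ref{converse}.
\end{enumerate}
Section~\ref{prelim} collects known facts. Section~\ref{proofs} derives the three theorems from three lemmas, which are proved in Sections~\ref{sground}--\ref{sgap}.

\section{Preliminaries}\label{prelim}
\noindent
Fix an irrational $\alpha$ and write $H_\theta=H_{\lambda,\alpha,\theta}$, $\Sigma=\Sigma_{\lambda,\alpha}$, $E^+=\max\Sigma$, and $[\Delta v]_n=v_{n+1}+v_{n-1}$. Standard facts quoted without a reference are in \cite{DF}.

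\subsection{Symmetries and Aubry Duality}\label{sym}
We have $\Sigma_{-\lambda,\alpha}=\Sigma=-\Sigma$, and $\Sigma=|\lambda|\Sigma_{1/\lambda,\alpha}$ for $\lambda\neq0$. Also $2\le E^+\le2+2|\lambda|$; the lower bound follows by testing on indicators of long intervals. The set $\Sigma$ is within Hausdorff distance $\|\Delta\|=2$ of $[-2|\lambda|,2|\lambda|]$, so its bounded gaps have length at most $4$. From now on $0<\lambda<1$ unless we say otherwise.

\subsection{Continued Fractions}
A \emph{denominator} is the denominator $q$ of a continued fraction convergent of $\alpha$. We write $q'$ for the next larger denominator, $p$ for the integer nearest to $q\alpha$, and
\[
\eta=\alpha-p/q,\qquad \delta=q|\eta|=\|q\alpha\|.
\]
Then $1/(2q')<\delta<1/q'$, and $\|m\alpha\|\ge\delta$ for $0<m<q'$. Hence $\beta$ and $\kappa$ may be computed along denominators. By \cite[Lemma 9.7]{AJ} there is an absolute constant $C$ such that for every $x\in\R$,
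\begin{equation}\label{sine}
\prod_{0\le j<q,\ j\ne j_0}|2\sin\pi(x+j\alpha)|\ge q^{-C},
\end{equation}
where $j_0$ is the index of the smallest factor.

\subsection{Rational Frequencies}\label{rat}
Let $T^\gamma_k(z,\theta)$ be the transfer matrix that sends $(v_0,v_{-1})$ to $(v_k,v_{k-1})$ when $H_{\lambda,\gamma,\theta}v=zv$. Its upper left entry is the determinant of $z-H_{\lambda,\gamma,\theta}$ restricted to $[0,k-1]$.

For any reduced fraction $p/q$ and $\sigma=\pm1$, let $M_\sigma(\theta)$ be the symmetric $q\times q$ matrix by which $H_{\lambda,p/q,\theta}$ acts on sequences with $v_{n+q}=\sigma v_n$. Then $\det(z-M_\sigma(\theta))=\tr T_q^{p/q}(z,\theta)-2\sigma$. Chambers' formula, valid for all $\lambda>0$, states that
\[
\tr T_q^{p/q}(z,\theta)=D(z)-2\lambda^q\cos2\pi q\theta ,
\]
where $D$ is monic of degree $q$ and $D(-z)=(-1)^qD(z)$. The trace takes values in $[-2,2]$ only at real $z$. So $D-t$ has only real roots when $|t|\le2+2\lambda^q$. Perturbing $t$ shows that these roots are at most double, and that they are simple when $|t|<2+2\lambda^q$.

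Each band of $H_{\lambda,p/q,\theta}$ has length at most $2\pi/q$, since Floquet eigenvalues are $2$-Lipschitz in the quasimomentum, which ranges over $[0,\pi/q]$. Put $S^\pm=\{E\in\R:|D(E)|\le2\pm2\lambda^q\}$. Then $S^+$ is the union of the spectra over all phases. By \cite[Proposition 7.1]{AMS}, with an absolute constant $C_H$,
\begin{equation}\label{holder}
\dist_{\mathrm{Haus}}(S^+,\Sigma)\le C_H|\alpha-p/q|^{1/2}.
\end{equation}

\subsection{Growth of Transfer Matrices}
For a finite interval $I\subset\Z$, let $P_I(x)$ be the determinant of the restriction to $I$ of
\[
E^+-\lambda H_{1/\lambda,\alpha,x}=E^+-\lambda\Delta-2\cos2\pi(x+n\alpha),
\]
with $P_\varnothing=1$. This operator is nonnegative by duality, and it has no finitely supported null vector. So its finite restrictions are positive definite.

For a denominator $q$, let $K=K(q)$ be the least number $\ge q+1$ that bounds both
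\begin{itemize}
\item $P_I(x)$, for $|I|\le2q$ and $x\in\R$; and
\item $\|T_k^\gamma(z,\theta)\|$, for $0\le k\le q$, $|\gamma-p/q|\le|\eta|$, and complex $z,\theta$ with $\dist(z,\Sigma)\le(C_H+2)/q$ and $|\operatorname{Im}\theta|\le h:=\frac1{2\pi}\log\frac1\lambda$.
\end{itemize}
Then
\begin{equation}\label{K}
K(q)\le C_0^{\,q}\ \text{ with $C_0$ absolute},\qquad \lim_{q\to\infty}\tfrac1q\log K(q)=0\ \text{ for fixed }\lambda,\alpha.
\end{equation}
The first bound is immediate. For the second, recall that at any coupling $\mu>0$ and any energy in the spectrum, the Lyapunov exponent on the line $\operatorname{Im}\theta=y$ equals $\max\{0,\log\mu+2\pi|y|\}$ \cite[Appendix A]{A}. Let $\epsilon>0$, $E\in\Sigma$, and $|y|\le h$. By unique ergodicity there is $n$ with $\|T_n^\alpha(E,\theta)\|<e^{\epsilon n}$ on the whole line. This condition is open in $(\gamma,z,y)$. By compactness and submultiplicativity, $\|T_k^\gamma\|\le C_\epsilon e^{\epsilon k}$ for all $k$ on a neighborhood of $\{\alpha\}\times\Sigma\times[-h,h]$. The same argument with $\mu=1/\lambda$ and $y=0$ handles $P_I$.

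\emph{In Sections~\ref{sground} and~\ref{sgap}, both $X\lesssim Y$ and $X=O(Y)$ mean $|X|\le K^CY$.} The exponent $C$ is absolute in Section~\ref{sground}. In Section~\ref{sgap} it depends only on the number $g$ of Lemma~\ref{gap}.

\subsection{Density of States}
Let $\nu$ be the density of states measure. For every $\theta$ it is the limiting eigenvalue distribution of the restrictions of $H_\theta$ to long intervals. It has no atoms and its support is $\Sigma$. Let $v\in\R^2\setminus\{0\}$, and let $\phi_n(E)$ be an argument of $T^\alpha_n(E,\theta)v$ that is continuous in $E$. Sturm oscillation theory gives
\begin{equation}\label{sturm}
\nu([E,E'])=\lim_{n\to\infty}\frac{|\phi_n(E')-\phi_n(E)|}{\pi n}.
\end{equation}
Applying to $T_n^\alpha v$ an invertible matrix independent of $E$ changes the numerator by at most $\pi$.

\section{Proof of Main Theorem and Its Converses}\label{proofs}

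\begin{lem}\label{ground}
If $0<\lambda<e^{-2\beta(\alpha)}$, there is a continuous $\psi:\T\to(0,\infty)$ with
\begin{equation}\label{gs}
\psi(\theta+\alpha)+\psi(\theta-\alpha)+2\lambda\cos(2\pi\theta)\psi(\theta)=E^+\psi(\theta).
\end{equation}
There is an absolute $c\in(0,0.01)$ such that if $0<\lambda\le c\kappa(\alpha)$, then such a $\psi$ exists with $\max\psi\le1.01\min\psi$.
\end{lem}

\begin{lem}\label{integral}
If $0<\lambda<1$ and $\psi$ is a positive continuous solution of \eqref{gs}, then
\[
\mathcal I:=\int_{[-E^+,E^+]\setminus\Sigma}\frac{dE}{E^+-E}\le\log(1+\lambda)+8\log\frac{\max\psi}{\min\psi}.
\]
\end{lem}

\begin{lem}\label{gap}
For each $g\in(0,1]$ there is $C_g\ge1$ with the following property. Let $0<\lambda<1$, $E_0\in\Sigma$, and $\Sigma\cap(E_0,E_0+g)=\varnothing$. If $q$ is a denominator with
\[
\varepsilon:=\max\{\lambda^{q/2},\ \delta\lambda^{-q/2}\}\le K^{-C_g},
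\]
then no $E\in\Sigma$ satisfies $C_g\delta^2<E_0-E<K^{-C_g}\delta\lambda^{q/2}$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{main}]
Let the two indices be $1$ and $2$. Put $B_k=\max\Sigma_k-\Sigma_k$ and $w_k=\max B_k$, labeled so that $w_1\le w_2$. Then $4\le w_1\le w_2<8$. Lemmas~\ref{ground} and~\ref{integral} give $\mathcal I\le9\log1.01<1/3$ for both sets; if $\lambda_k=0$, then $\mathcal I=0$. Hence
\[
|[0,t]\setminus B_k|\le t/3\qquad(0<t\le w_k).
\]
Let $0<t\le w_2$ and $s=\min\{t,w_1\}$, so that $s>t/2$. The subset $t-(B_1\cap[0,s])$ of $[0,t]$ has measure at least $2s/3>t/3$, so it meets $B_2$. Thus $B_1+B_2\supset[0,w_2]$. Since $B_1+B_2$ is symmetric about $(w_1+w_2)/2\le w_2$, it equals $[0,w_1+w_2]$.

So $\Sigma_1+\Sigma_2$ is an interval of length at least $8$. The other $\Sigma_k$ have gaps of length at most $4$, so adding them leaves an interval.
\end{proof}

For the converses we use an elementary observation:
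\begin{equation}\label{sum}
\text{if }t_1,\dots,t_d\in[0,a]\cup[b,\infty),\text{ then }t_1+\dots+t_d\notin(da,b).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{converse}]
Let $C_1$ be the constant of Lemma~\ref{gap} for $g=1$. Put $C=(C_1C_0^{C_1})^2$ and $\mu=\min_k|\lambda_k|$. Since $\mu>Cd^2\kappa(\alpha)$, some denominator satisfies $\delta\mu^{-q/2}<C^{-q/2}/d$. Also $|\lambda_k|^{q/2}\le C^{-q/2}$. By \eqref{K}, Lemma~\ref{gap} applies at the maximum of each $\Sigma_k$. So $\max\Sigma_k-\Sigma_k$ avoids $(a,b)$, where
\[
a=C_1\delta^2,\qquad b=C_0^{-C_1q}\delta\mu^{q/2},\qquad da<b<1.
\]
By \eqref{sum}, $\max\hS-\hS$ avoids $(da,b)$. This set contains $0$ and has diameter at least $8$, so it is not an interval.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{transition}]
(i) The interior of $\hS$ is dense in $\hS$ by \cite[Proposition 1.1]{T}, which combines the absolute continuity of $\nu$ at noncritical coupling \cite{AD} with Steinhaus' theorem. In particular, $\hS$ has no isolated points.

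Let $x\in\hS$ and $\hS\cap(x,x+r)=\varnothing$ for some $r\in(0,1]$. We claim that gaps of $\hS$ accumulate at $x$ from the left. If $x=\sum x_k$ with $x_k\in\Sigma_k$, then $\Sigma_k\cap(x_k,x_k+r)=\varnothing$ for each $k$. By compactness, if $y=\sum y_k$ with $y_k\in\Sigma_k$ is close enough to $x$, then some such representation of $x$ has $|y_k-x_k|<r$ for all $k$. It follows that $y_k\le x_k$.

Write $\Sigma_k=\ell_k\Sigma_{\mu_k,\alpha}$, where $\ell_k=\max\{1,|\lambda_k|\}$ and $\mu_k=e^{-|\log|\lambda_k||}\in(e^{-2\beta},1)$. Put $\ell=\max\ell_k$, $\mu=\min\mu_k$, and $g=r/\ell$. Let $K(q)$ be the largest of the constants belonging to the $\mu_k$. Along a sequence of denominators, $\delta\mu^{-q/2}$ decays exponentially in $q$. By \eqref{K}, Lemma~\ref{gap} applies to each $\Sigma_{\mu_k,\alpha}$ for all large $q$ in this sequence. It gives $x_k-y_k\notin(a_q,b_q)$, where
\[
a_q=\ell C_g\delta^2,\qquad b_q=K^{-C_g}\delta\mu^{q/2},\qquad b_q\to0,\qquad b_q/a_q\to\infty .
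\]
By \eqref{sum}, $\hS$ avoids the nonempty interval $(x-b_q,x-da_q)$ for all large such $q$. This proves the claim.

The right endpoint of an isolated component would be such a point $x$. By the claim the component would be $\{x\}$, an isolated point. This is impossible.

(ii) By \S\ref{sym} we may assume $0<\lambda<e^{-2\beta}$. Let $B=E^+-\Sigma$ and $w=\max B$. Lemmas~\ref{ground} and~\ref{integral} give $\mathcal I<\infty$, so $|[0,t]\setminus B|/t\to0$ as $t\to0$. Hence $B$ meets $t-B$ for small $t$, that is, $B+B\supset[0,t_0]$ for some $t_0>0$. If $mt_0\ge w$, the $2m$-fold sum of $B$ contains $[0,w]$. Since $0,w\in B$, for $d\ge4m$ the $d$-fold sum contains $[0,(d-2m+1)w]\supset[0,dw/2]$. By symmetry it equals $[0,dw]$.
\end{proof}

\section{Proof of Lemma~\ref{ground}}\label{sground}

\subsection*{Step 1: A bounded dual solution}
Take reduced fractions $p/q\to\alpha$. By Chambers' formula the top eigenvalue of $M_1(0)$ is $\max S^+$, which tends to $E^+$. Its Perron eigenvector $f$ is positive and even; normalize it by $\sum f_j=1$. Put mass $f_j$ at $jp/q\in\T$, and let $\mathfrak m$ be a weak limit point of these probability measures. Taking Fourier coefficients in the eigenvalue equation and passing to the limit, we find that $u_n=\int e^{2\pi in\theta}d\mathfrak m$ satisfies
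\[
\lambda(u_{n+1}+u_{n-1})+2\cos(2\pi n\alpha)u_n=E^+u_n,\qquad u_{-n}=u_n,\qquad|u_n|\le u_0=1 .
\]
Write $P(a,b)=P_I(0)$ for $I=\{a+1,\dots,b-1\}$. Cramer's rule gives
\begin{equation}\label{poisson}
u_n=\frac{\lambda^{n-a}P(n,b)\,u_a+\lambda^{b-n}P(a,n)\,u_b}{P(a,b)}\qquad(a<n<b).
\end{equation}
Fix $n\ge1$. Let $q=q(n)$ be the largest denominator not exceeding $4n$, and put $U=\max_{|i-n|\le2q}|u_i|$. In Steps 2--4 we prove
\begin{equation}\label{contract}
|u_n|\lesssim\max\{\lambda^{q/4},\ \lambda^{q/2}/\delta\}\,U .
\end{equation}

\subsection*{Step 2: Interpolation}
If $|I|=k$, then $P_I$ is a positive trigonometric polynomial of degree $k$ whose top coefficient has modulus $1$. By the Fej\'er--Riesz theorem, $P_I(x)=|\varphi(e^{2\pi ix})|^2$ for a polynomial $\varphi(z)=\varphi_0+\dots+\varphi_kz^k$ with $|\varphi_0\varphi_k|=1$. After reversing and conjugating the coefficients if necessary, $|\varphi_k|\ge1$. For distinct points $z_i=e^{2\pi ix_i}$, $0\le i\le k$, Lagrange's formula reads $\varphi_k=\sum_i\varphi(z_i)/\prod_{j\ne i}(z_i-z_j)$. Therefore
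\begin{equation}\label{lagrange}
\max_iP_I(x_i)\ge(k+1)^{-2}\min_i\prod_{j\ne i}|2\sin\pi(x_i-x_j)|^2 .
\end{equation}

\subsection*{Step 3: Intervals without a small divisor}
Apply \eqref{lagrange} to $I=\{1,\dots,q-1\}$ and the points $a\alpha$, where $a$ runs over any $q$ consecutive integers. By \eqref{sine}, one of these $a$ has $P(a,a+q)\gtrsim1$. Let $\Gamma$ be the set of all midpoints $a+q/2$ obtained in this way. Consecutive points of $\Gamma$ are at most $q$ apart. By \eqref{poisson}, for every $m\in\Z$,
\[
|u_m|\lesssim\lambda^{q/2-\dist(m,\Gamma)}U_m,\qquad U_m:=\max_{|i-m|\le q}|u_i|;
\]
this is trivial if $\dist(m,\Gamma)=q/2$.

Let $0\le j\le q$. The sum $\dist(m,\Gamma)+\dist(m+j,\Gamma)$ is at most $j$ if $\Gamma$ meets $[m,m+j]$, and at most $q-j$ otherwise. Hence
\begin{equation}\label{pair}
|u_mu_{m+j}|\lesssim\lambda^{\min\{j,q-j\}}U_mU_{m+j}.
\end{equation}
If $q\ge2n$, take $m=0$ and $j=n$. Since $u_0=U_0=1$ and $q/4\le n\le q/2$, we obtain \eqref{contract}.

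\subsection*{Step 4: Intervals with a small divisor}
Suppose $q<2n$, and put $r=\lceil q/2\rceil$. Apply \eqref{lagrange} to $I=\{1-q,\dots,q-1\}$ and the $2q$ points $\pm m\alpha$ with $n-\lfloor q/2\rfloor\le m<n+r$. Any two such $m,m'$ satisfy $0<m+m'<4n<q'$, so $\|(m+m')\alpha\|\ge\delta$. By \eqref{sine}, used once for each sign, the right side of \eqref{lagrange} is $\gtrsim\delta^2$. As $P_I$ is even, $P(m-q,m+q)\gtrsim\delta^2$ for one of these $m$.

The interval $(m-q,m+q)$ contains $(n-r,n+r)$. The determinant of a positive definite matrix is at most the product of the determinants of its diagonal blocks (Fischer's inequality). So
\[
P(n-r,n+r)\ge K^{-2}P(m-q,m+q)\gtrsim\delta^2 .
\]
Now \eqref{poisson} and \eqref{pair} give
\[
|u_n|^2\lesssim\delta^{-2}\lambda^r\bigl(|u_{n-r}u_n|+|u_nu_{n+r}|\bigr)\lesssim\delta^{-2}\lambda^r\lambda^{q-r}U^2 .
\]
This completes the proof of \eqref{contract}.

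\subsection*{Step 5: Iteration}
If $\lambda<e^{-2\beta}$, then \eqref{contract} and \eqref{K} provide $\rho<1$ and $n_0\ge0$ such that
\[
|u_n|\le\rho^{2q(|n|)}\max_{|i-n|\le2q(|n|)}|u_i|\qquad(|n|>n_0).
\]
Iterate this inequality until an index in $[-n_0,n_0]$ is reached, or indefinitely if none is. Each move gains a factor at most $\rho^2$, and a move of length $l$ gains a factor at most $\rho^l$. Hence $|u_n|\le\rho^{|n|-n_0}$.

So $\mathfrak m$ has a continuous density $\psi\ge0$, which solves \eqref{gs}. If $\psi(\theta)=0$, then \eqref{gs} forces $\psi(\theta\pm\alpha)=0$, and then $\psi\equiv0$. Therefore $\psi>0$.

If $\lambda\le c\kappa(\alpha)$, then $\lambda\le c$ and $\lambda^{q/2}/\delta\le c^{q/2}$ for every denominator. The factor in \eqref{contract}, including the implied power of $K$, is then at most $(C_0^Cc^{1/4})^q$. For a small absolute $c$ we may thus take $\rho=10^{-3}$ and $n_0=0$. This gives $|\psi-1|\le2\rho/(1-\rho)<0.003$. \qed

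\section{Proof of Lemma~\ref{integral}}\label{sintegral}
\noindent
For $z>E^+$ put
\[
G_1(\theta)=\langle\one_{\{0\}},(z-H_\theta)^{-1}\one_{\{0\}}\rangle,\qquad
G_2(\theta)=1+\langle\one_{\{0,1\}},(z-H_\theta)^{-1}\one_{\{0,1\}}\rangle .
\]
The next lemma is the part of the four-traces formula of \cite{GK} that we need. We include a proof along the lines of \cite{AMS,GK}.

\begin{lem}\label{four}
For $0<\lambda<1$ and $z>E^+$,
\[
\exp\int_\Sigma\frac{dE}{z-E}\ \ge\ \frac{G_1(\frac12)}{G_1(0)}\,G_2\Bigl(-\frac\alpha2\Bigr)G_2\Bigl(\frac{1-\alpha}2\Bigr).
\]
\end{lem}

\begin{proof}
Take reduced fractions $p/q\to\alpha$ with $p$ even and $q=2k+1$. Let $W_n=-2\lambda\cos(2\pi np/q)$, and let $M=M_1(\frac12)=\Delta+W$ on $\Z/q\Z$. Its characteristic polynomial is $D-(2-2\lambda^q)$. By \S\ref{rat}, its eigenvalues $e_1>\dots>e_q$ are simple for all $\lambda\in(0,\infty)$. So each eigenvector is even or odd under $n\mapsto-n$, and its parity does not depend on $\lambda$.

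The matrices $\Delta$ and $W$ each have one simple eigenvalue, with an even eigenvector. It is the largest eigenvalue of $\Delta$ and the smallest of $W$. Each of their other eigenspaces is spanned by one even and one odd vector. Letting $\lambda\to0$ shows that $e_1$ is even and that $e_{2j},e_{2j+1}$ have opposite parities. Letting $\lambda\to\infty$ shows that $e_{2j-1},e_{2j}$ have opposite parities. Thus $e_j$ is even exactly when $D'(e_j)>0$.

Return to $\lambda<1$. The even eigenvalues are then right endpoints of components of $S^-$, and the odd ones are left endpoints. Since $D$ is odd, the remaining endpoints are the numbers $-e_j$, with left and right exchanged. Write $[A]=\det(z-A)$, and let $M^{\rm e},M^{\rm o}$ be the even and odd parts of $M$. For $z>5$ we obtain
\[
\exp\int_{S^-}\frac{dE}{z-E}=\frac{[M^{\rm o}]\,[-M^{\rm e}]}{[M^{\rm e}]\,[-M^{\rm o}]} .
\]

Let $X_W^\pm$ be $\Delta+W$ restricted to $\{1,\dots,k\}$, with $\pm1$ added to the last diagonal entry. Let $Y_W^\pm$ be the analogous matrix on $\{0,\dots,k\}$, with its $(0,1)$ entry changed to $2$. Then $M^{\rm e}\cong Y_W^+$ and $M^{\rm o}\cong X_W^-$. Conjugation by $(-1)^n$ gives $-M^{\rm e}\cong Y_{-W}^-$ and $-M^{\rm o}\cong X_{-W}^+$. The quotient above therefore equals
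\[
\frac{[X_W^+]}{[Y_W^+]}\cdot\frac{[Y_{-W}^-]}{[X_{-W}^-]}\cdot\frac{[X_{-W}^-]}{[X_{-W}^+]}\cdot\frac{[X_W^-]}{[X_W^+]} .
\]
Here $[X^\pm]/[Y^\pm]=(z-Y^\pm)^{-1}_{00}$ and $[X^-]/[X^+]=1+2(z-X^+)^{-1}_{kk}$. Also $W_{k+n}=-2\lambda\cos(2\pi(n-\frac12)p/q)$. By the Neumann series, the four factors converge to $G_1(\frac12)$, $1/G_1(0)$, $G_2(-\frac\alpha2)$, and $G_2(\frac{1-\alpha}2)$ respectively.

Let $\mathfrak l$ be a weak limit point of Lebesgue measure restricted to $S^-$. It is dominated by Lebesgue measure, and by \eqref{holder} it is supported in $\Sigma$. We have shown that $\exp\int(z-E)^{-1}d\mathfrak l$ equals the right side of the lemma for $z>5$. By analyticity this holds for all $z>E^+$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{integral}]
Normalize $\min\psi=1$, and put $\Lambda=\max\psi$, $\psi_n=\psi(\theta+n\alpha)$, and $z=E^++t$ with $t>0$. By \eqref{gs},
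\[
\langle\psi f,(z-H_\theta)\psi f\rangle=\sum_n\psi_n\psi_{n+1}|f_{n+1}-f_n|^2+t\sum_n\psi_n^2|f_n|^2 .
\]
So $\psi(z-H_\theta)\psi$ lies between $2+t-\Delta$ and $\Lambda^2(2+t-\Delta)$. With $G=(2+t-\Delta)^{-1}$, inversion gives
\[
\Lambda^{-2}\,\psi G\psi\le(z-H_\theta)^{-1}\le\psi G\psi .
\]
The entries $G_{00}$ and $G_{01}$ are positive, and both are asymptotic to $1/(2\sqrt t)$ as $t\to0$. Hence $G_1(\frac12)/G_1(0)\ge\Lambda^{-4}$ and $\liminf_{t\to0}\sqrt t\,G_2(\theta)\ge2\Lambda^{-2}$. By Lemma~\ref{four},
\[
\liminf_{t\to0}\ t\exp\int_\Sigma\frac{dE}{z-E}\ge4\Lambda^{-8},
\qquad\text{while}\qquad
t\exp\int_{-E^+}^{E^+}\frac{dE}{z-E}=2E^++t .
\]
Dividing and using monotone convergence, we get $e^{\mathcal I}\le\frac12E^+\Lambda^8\le(1+\lambda)\Lambda^8$.
\end{proof}

\section{Proof of Lemma~\ref{gap}}\label{sgap}
\noindent
We show that $\nu$ has mass at least $\delta$ within distance $C_g\delta^2$ of $E_0$, and mass at most $\delta$ within distance $K^{-C_g}\delta\lambda^{q/2}$.

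\begin{lem}\label{lower}
Let $E_0$ and $g$ be as in Lemma~\ref{gap}. There is $C$, depending only on $g$, such that $\nu([E_0-C\delta^2,E_0])\ge\delta$ for every denominator with $\delta\le1/C$.
\end{lem}

\begin{proof}
Let $Q(E)=(E-E_0)(E-E_0-g/2)$ and $Q_\theta=Q(H_\theta)$. This is a nonnegative five-diagonal matrix with $0$ in its spectrum. Its entries and their first two derivatives in $\theta$ are bounded by absolute constants. Below, $C'$ denotes absolute constants.

Let $\chi$ be the unit vector proportional to $\sin(\pi n/(q'-1))$ on $[1,q'-2]$ and zero elsewhere, and put $\chi_j=\chi(\cdot-j)$. Then $\|\chi_1-\chi\|\le C'\delta$. For a real unit vector $v$ we have $\sum_j\|\chi_jv\|^2=1$ and
\[
\sum_j\langle\chi_jv,Q_0\chi_jv\rangle=\sum_{n,m}(Q_0)_{nm}v_nv_m\bigl(1-\tfrac12\|\chi_{n-m}-\chi\|^2\bigr)\le\langle v,Q_0v\rangle+C'\delta^2 .
\]
After a translation, we obtain a unit vector $f$ supported in $[1,q'-2]$ with $\min_\theta\langle f,Q_\theta f\rangle\le C'\delta^2$. The derivative in $\theta$ vanishes at the minimum. So $\langle f,Q_\theta f\rangle\le C'\delta^2$ on a half-open arc of length $\delta$.

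The integers $n$ with $n\alpha$ in this arc have density $\delta$ and are at least $q'$ apart. The corresponding translates $f(\cdot-n)$ are orthonormal, and $Q_0$ does not couple them. By the min-max principle on long intervals, $\nu\{Q\le C'\delta^2\}\ge\delta$. Finally, $Q(E)\ge g^2/2$ for $E\ge E_0+g$, and $Q(E)\ge\frac g2(E_0-E)$ for $E\le E_0$. The lemma follows.
\end{proof}

We turn to the upper bound. Here $o(1)$ denotes a quantity that is $O(\varepsilon^{1/2})$. Since $\varepsilon\le K^{-C_g}$ and $K\ge2$, all such quantities can be made as small as we wish by choosing $C_g$ large at the end. Put
\[
\tau=(2\pi q\delta\lambda^{q/2})^{1/2}.
\]
The definition of $\varepsilon$ gives
\begin{equation}\label{small}
\lambda^q\le\varepsilon^2,\qquad\delta\le\varepsilon^2,\qquad\tau=O(\varepsilon),\qquad\delta^2+\delta\lambda^q\le\varepsilon\tau^2 .
\end{equation}

\subsection*{Step 1: The periodic band edge}
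By \eqref{holder} there is $e_0\in S^+$ with $e_0=E_0+O(\varepsilon)$ and $S^+\cap(e_0,e_0+g/2)=\varnothing$. Let $\sigma$ be the sign of $D(e_0)$, and write $M=M_\sigma$. By \S\ref{rat}, $\sigma D$ increases from $-2-2\lambda^q$ to $2+2\lambda^q$ on an interval $[e_-,e_0]$. Also $D'(e_0)\ne0$, because $D-D(e_0)$ changes sign at $e_0$ and its roots are at most double. Define $e=e(\theta)\in[e_-,e_0]$ by
\begin{equation}\label{branch}
\sigma D(e(\theta))=2+2\sigma\lambda^q\cos2\pi q\theta .
\end{equation}
This is a simple eigenvalue of $M(\theta)$. Every other eigenvalue $\tilde e$ lies in $S^+$, so $\tilde e\le e_-$ or $\tilde e\ge e_0+g/2$.

Let $z_1\in[e_-,e]$ be the zero of $\tr T_q^{p/q}(\cdot,\theta)$. It lies in the same band as $e$, so $e-z_1\le2\pi/q$. Since $|\det(z_1-M)|=2$,
\[
R(\theta):=\sigma D'(e)=\frac2{e-z_1}\prod_{\tilde e}\frac{|e-\tilde e|}{|z_1-\tilde e|}\ge\frac q\pi\Bigl(1+\frac{4\pi}{qg}\Bigr)^{-q}\ge\frac{e^{-4\pi/g}}\pi .
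\]
Cauchy's estimates give $D',D''=O(1)$ within $1/q$ of $S^+$. Put $R_0=\sigma D'(e_0)$, so that $1\lesssim R_0\lesssim1$. From \eqref{branch} we conclude that $e-e_0$, $e'$, and $R-R_0$ are $O(\lambda^q)$, and that
\begin{equation}\label{well}
R_0\,(e_0-e(\theta))=2\lambda^q(1-\sigma\cos2\pi q\theta)(1+o(1)).
\end{equation}

By Rolle's theorem $D'$ vanishes between $e$ and each $\tilde e$, so $|e-\tilde e|\gtrsim1$. Hence there is a real unit eigenvector $u(\theta)$ for $e(\theta)$, smooth in $\theta\in\R$, with $u',u''=O(1)$. Extend it by $u_{n+q}=\sigma u_n$. The bound on the transfer matrices gives $u_0^2+u_{-1}^2\ge1/(qK^2)$.

\subsection*{Step 2: The first-order correction}
Put
\[
w_n=u_{n-1}u_n'-u_nu_{n-1}',\qquad b(\theta)=\sum_{n=1}^qw_n=O(1).
\]
We claim that, with $b_0=b(0)$,
\begin{equation}\label{b}
b(\theta)=b_0+O(\lambda^q).
\end{equation}
Let $L$ be the shift $[Lv]_n=v_{n+1}$ on sequences with $v_{n+q}=\sigma v_n$. Put $J=L-L^{-1}$ and $\Pi=uu^{\mathsf T}$. Then $b=\langle u,Ju'\rangle=\tr(\Pi J\Pi')$.

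Let $A(z,\theta)$ be the adjugate of $z-M(\theta)$. Each entry is a signed sum of at most two determinants of restrictions of $z-H_{\lambda,p/q,\theta}$ to intervals with fewer than $q$ sites. So $A=O(1)$ for $|\operatorname{Im}\theta|\le h$ and $z$ within $1/q$ of $S^+$. As $A$ is a trigonometric polynomial of degree at most $q$, Bernstein's inequality gives the same bound for $\partial_\theta A$. Thus $N=\tr(AJ\partial_\theta A)$ is $O(1)$ there.

Since $M(\theta+p/q)=LM(\theta)L^{-1}$, the function $N$ has period $1/q$ in $\theta$. Its Fourier coefficient of index $jq$ is $O(e^{-2\pi h|j|q})=O(\lambda^{|j|q})$. So $N(e_0,\cdot)$ is constant on $\R$ up to $O(\lambda^q)$. By Cauchy's estimate in $z$, the same holds for $N(e(\theta),\theta)$. Differentiating the identity $A(e(\theta),\theta)=D'(e(\theta))\Pi$ gives $N(e(\theta),\theta)=R^2b+O(|e'|)$. This proves \eqref{b}.

\subsection*{Step 3: A normal form}
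Define
\[
F(\theta)=\begin{pmatrix}\dfrac{u_0}{u_0^2+u_{-1}^2}&\dfrac{u_{-1}}{u_0^2+u_{-1}^2}\\[2ex]u_{-1}&-u_0\end{pmatrix},\qquad
Z(\theta,E,\xi)=\sigma F(\theta+q\xi)\,T_q^{p/q+\xi}(E,\theta)\,F(\theta)^{-1}.
\]
Then $\det F=-1$ and $\det Z=1$. By the product rule, the derivatives of $Z$ in $(E,\xi)$ of order at most two are $O(1)$ for $|E-e(\theta)|\le1/q$ and $|\xi|\le|\eta|$. We expand $Z$ about $(E,\xi)=(e(\theta),0)$. There $Z$ fixes the vector $(1,0)$, so it is upper triangular with unit diagonal.

Let $V_n=2\lambda\cos2\pi(\theta+np/q)$. Suppose $v$ solves $(\Delta+V+\widetilde V)v=ev$ with $(v_0,v_{-1})=(u_0,u_{-1})$. Summing the increments of the Wronskian gives
\[
\sigma(u_{-1}v_q-u_0v_{q-1})=u_{q-1}v_q-u_qv_{q-1}=-\sum_{n=0}^{q-1}\widetilde V_nu_nv_n .
\]
Therefore, at the point of expansion,
\[
\partial_EZ_{21}=1,\qquad\partial_\xi Z_{21}=-qw_0-\sum_{n=0}^{q-1}nV_n'u_n^2 ,
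\]
where the term $-qw_0$ comes from $F(\theta+q\xi)$. Differentiating the eigenvalue equation in $\theta$ gives $w_{n+1}-w_n=(e'-V_n')u_n^2$. Summation by parts, together with $w_q=w_0$ and \eqref{b}, now yields
\[
\partial_\xi Z_{21}=-b(\theta)-e'\sum_{n=0}^{q-1}nu_n^2=-b_0+O(\lambda^q).
\]
Differentiating $\det Z=1$ in $E$ gives $Z_{12}=\partial_E\tr Z=R(\theta)$ at the same point.

Let $E=e_0+O(\varepsilon)$, and put $t=E-\eta b_0-e(\theta)=O(\varepsilon)$. Taylor's formula gives
\[
Z(\theta,E,\eta)=\begin{pmatrix}1+O(|t|+\delta)&R_0+O(\varepsilon)\\ t+O(t^2+\delta^2+\delta\lambda^q)&1+O(|t|+\delta)\end{pmatrix}.
\]

Choose $\theta_0$ with $\sigma\cos2\pi q\theta_0=1$, and put $\theta_j=\theta_0+jq\eta$. Note that $\theta_j\equiv\theta_0+jq\alpha$ modulo $1$. Parametrize the energy by
\[
E(s)=e_0+\eta b_0-s\tau^2/R_0,\qquad s_0\le s\le\tfrac52 ,
\]
where $s_0\le-1$ is defined by $E(s_0)=\max\{E_0,E(-1)\}$. All these energies are $e_0+O(\varepsilon)$, and $E_0\le E(s_0)<E_0+g$.

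Let $Z_j=\operatorname{diag}(1,R_0/\tau)\,Z(\theta_j,E(s),\eta)\operatorname{diag}(1,\tau/R_0)$, and let $Y_j$ be the value of $R_0t/\tau^2$ at $\theta_j$. The diagonal entries of $Z_j$ are $1+o(1)$. By \eqref{small} and \eqref{well},
\begin{equation}\label{euler}
Z_j=I+\tau\left[\begin{pmatrix}0&1\\Y_j&0\end{pmatrix}+(1+|Y_j|)\,o(1)\right],\qquad
Y_j=\frac{\sin^2(a\tau j)}{a^2}(1+o(1))-s,
\end{equation}
where $a=\pi q\delta/\tau=\tau/(2\lambda^{q/2})=o(1)$. The upper right entry is in fact $\tau(1+o(1))$. In particular, all four entries of $Z_j$ are positive whenever $Y_j\ge1$.

\subsection*{Step 4: Counting half-turns}
Each $Z_j$ has determinant $1$ and positive trace, so it has no negative eigenvalue. The angle in $(-\pi,\pi)$ through which it turns a vector therefore depends continuously on the vector and on $s$. Summing these angles gives a continuous argument for products of the $Z_j$. Up to matrices independent of $s$, a product of $m$ consecutive $Z_j$ is a transfer matrix $T^\alpha_{qm}$. So we may use this argument in \eqref{sturm}. A matrix with positive entries preserves each sector of arguments $k\pi+[0,\frac\pi2]$, $k\in\Z$.

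As $X\to\infty$, the Dirichlet and Neumann eigenvalues of $-d^2/dx^2+x^2$ on $[-X,X]$ converge to $1,3,5,\dots$. Fix an absolute $X\ge2$ for which the first Dirichlet eigenvalue is below $\frac32$ and the second Neumann eigenvalue is above $\frac52$. Let $s\in\{\frac32,\frac52\}$, and follow the argument of $(y,y')$ for solutions of $y''=(x^2-s)y$ from $-X$ to $X$. By Sturm's theory, the initial argument $\frac\pi2$ ends below $-\frac\pi2$, and the initial argument $0$ ends above $-\pi$. So the flow maps $[0,\frac\pi2]$ onto a compact subset of $(-\pi,-\frac\pi2)$.

For $k\in\Z$, call the set of $j$ with $|\tau j-k\pi/a|\le X$ a \emph{well}. There is one well per $\pi/(a\tau)=1/(q\delta)$ values of $j$. In a well, $Y_j=x^2-s+o(1)$ with $x=\tau j-k\pi/a$. So \eqref{euler} is an Euler scheme of step $\tau$ for the flow above, and its partial products approximate that flow within $o(1)$. Hence each well maps the sector $l\pi+[0,\frac\pi2]$ into $(l-1)\pi+[0,\frac\pi2]$. Outside the wells, $Y_j\ge X^2-\frac52-o(1)\ge1$, so the sectors are preserved.

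Start with the vector $(1,0)$ at an index outside the wells. For $s\in\{\frac32,\frac52\}$ its argument decreases on average by $\pi q\delta$ per step. For $s=s_0$ we have $Y_j\ge1$ for all $j$, so its argument stays in $[0,\frac\pi2]$. By \eqref{sturm},
\[
\nu\bigl([E(\tfrac32),E(s_0)]\bigr)=\nu\bigl([E(\tfrac52),E(s_0)]\bigr)=\delta .
\]
Since $\nu([E_0,E(s_0)])=0$, we must have $E(\frac32)<E_0$. Thus $E(\frac52)<E_0-\tau^2/R_0$, and so
\[
\nu([E_0-\tau^2/R_0,\,E_0])\le\delta .
\]
Together with Lemma~\ref{lower}, this shows that the open set $\{E:C\delta^2<E_0-E<\tau^2/R_0\}$ has $\nu$-measure zero. It is therefore disjoint from $\Sigma$. As $\tau^2/R_0\gtrsim\delta\lambda^{q/2}$, Lemma~\ref{gap} follows for $C_g$ large enough. \qed

\end{document}
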